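\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{axiom}{Axiom}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SEU}{\mathsf{SEU}}
\newcommand{\Bew}{\mathsf{Bew}}
\newcommand{\Jus}{\mathsf{Jus}}
\newcommand{\Half}{\mathsf{Half}}
\newcommand{\Con}{\mathsf{Con}}
\newcommand{\Dis}{\mathsf{Dis}}
\newcommand{\All}{\mathsf{All}}
\newcommand{\type}[1]{\langle #1\rangle}

\title{The degrees of rationality that survive repetition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the weakenings of completeness and transitivity that a decision maker can maintain when an ambiguous experiment is repeated. The classes of generalized Bewley preferences that are closed under independent products, objective randomization, and limits are exactly the expected utility, Bewley, justifiable, and half-mixture classes, two infinite chains, and the whole class. The reason is that every preference, once repeated, approximates every member of the smallest listed class that contains it. For a target with $m$ states and accuracy $\varepsilon$, the number of repetitions required is of order $m\log(1/\varepsilon)$, and this order is optimal. Among all monotone continuous certainty equivalents, with no independence axiom, there are exactly three minimal recursive models beyond expected utility.
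\end{abstract}

\section{Introduction}\label{sec:intro}

A decision maker (DM) who faces ambiguity may entertain several probability distributions, and her choices depend on how she combines them. If she requires all of them to agree, as in Bewley (2002), her preference is transitive but incomplete. If one supporting distribution is enough, as in the justifiable model of Lehrer and Teper (2011), it is complete but intransitive. Both models belong to the class of generalized Bewley preferences, in which subjective expected utility (SEU) is the fully rational case.

Nakamura and Yanagita (2025) asked how intermediate degrees of rationality are related to the processing of multiple priors. They characterized three intermediate classes: the complete preferences, those satisfying a weak axiom called constant-bound transitivity, and the half-mixture preferences, which have both properties. A broader question remains. What other degrees of rationality are there, and can all of them be listed?

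This paper gives the full list for requirements that are meant to hold at every horizon. Suppose that the DM faces $N$ independent copies of an ambiguous experiment and evaluates acts by backward induction. Completeness, transitivity, and constant-bound transitivity all pass from one copy to $N$ copies. A requirement such as ``preference cycles involve only small utility differences'' need not do so, because small violations can accumulate.

Our first theorem determines how far they accumulate. We define a countable list of \emph{canonical classes}, each described by simple axioms, and call the smallest one containing a preference its \emph{type}. After enough repetitions, the DM's preference over a suitable family of acts is arbitrarily close to any prescribed member of her type, on any finite state space. It cannot approach anything else. For example, take a half-mixture DM with a single preference cycle, however slight. In the repeated problem she approximates every half-mixture preference, and she displays every tournament on $n$ acts after $O(\log n)$ repetitions. The second theorem shows that our bound on the number of repetitions for uniform approximation has the optimal order.

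The third theorem is the classification. Take any property of preferences that is preserved by objective randomization and by limits. Imposing it at all horizons is equivalent to membership in a union of at most three canonical classes. If the property is satisfiable and is preserved when different experiments are combined, it defines exactly one canonical class. Thus the classes already studied, together with two chains, exhaust the possibilities.

The fourth theorem drops the independence axiom. Consider any model of monotone continuous certainty equivalents that is closed under the same operations and under changes of the utility scale. Unless it is SEU, it contains all maxmin functionals, all maxmax functionals, or all half-mixture functionals. The half-mixture model is therefore the third, and last, minimal departure from expected utility.

Section \ref{sec:pre} sets up the model. Section \ref{sec:main} states the first three theorems. Section \ref{sec:disc} gives examples and the fourth theorem, and Section \ref{sec:lit} reviews earlier work. The Appendix contains the proofs.

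\section{Preliminary}\label{sec:pre}

\subsection{Framework}

We work in the setting of Anscombe and Aumann (1963). Let $X$ be the set of finitely supported lotteries over a set of prizes. Fix a nonconstant affine function $u:X\to\R$, normalized so that $[-1,1]\subset u(X)$. State spaces $S,T,\dots$ are nonempty finite sets and are allowed to vary. An \emph{act} on $S$ is a map $f:S\to X$, and $u(f)\in\R^S$ is its utility vector. Lotteries are identified with constant acts, and real numbers with constant vectors. Inequalities between vectors, whether weak or strict, are meant to hold in every state. We write $\Delta(S)$ for the set of probability distributions on $S$ and $\E_p$ for expectation under $p$.

\subsection{Valuations and Benchmark Results}

A relation $\succsim$ over acts on $S$ is a \emph{generalized Bewley preference} if
\begin{equation}\label{eq:gb}
f\succsim g\iff I(u(f)-u(g))\ge0,\qquad\text{where}\quad I(\varphi)=\max_{P\in\mathbb P}\min_{p\in P}\E_p[\varphi],
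\end{equation}
for some nonempty Hausdorff-compact collection $\mathbb P$ of nonempty compact convex subsets of $\Delta(S)$.

Call $I:\R^S\to\R$ a \emph{valuation} if it is monotone and $I(a\varphi+c)=aI(\varphi)+c$ for all $a\ge0$ and $c\in\R$. The valuations are exactly the functionals of the form in \eqref{eq:gb} (Chandrasekher et al., 2022, Theorem 1; see also Xia, 2020). The preference determines $I$, since $I(u(f))=\max\{u(x):f\succsim x\}$. We therefore identify generalized Bewley preferences with valuations.

Every valuation is $1$-Lipschitz in the supremum norm. The \emph{dual} of $I$ is the valuation $I^*(\varphi)=-I(-\varphi)$. Limits of valuations are taken in the metric
\[
d(I,J)=\max_{\varphi\in[0,1]^S}|I(\varphi)-J(\varphi)|.
\]

SEU, Bewley, and justifiable preferences have valuations $\E_p$, $\min_{p\in P}\E_p$, and $\max_{p\in P}\E_p$. By the usual separation argument, these are the additive, superadditive, and subadditive valuations. Nakamura and Yanagita (2025) showed that the valuations $\max\{I,I^*\}$ describe the complete preferences, which they call \emph{disjunctive}. The valuations $\min\{I,I^*\}$ describe the \emph{conjunctive} preferences, namely those satisfying \emph{constant-bound transitivity}: $x\succsim f\succsim y$ implies $x\succsim y$ for all $x,y\in X$ and acts $f$. The two axioms together give the \emph{half-mixture} preferences, whose valuations are those with $I=I^*$.

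\subsection{Repetition and Garbling}

For valuations $I$ on $S$ and $J$ on $T$, their \emph{product} is the valuation on $S\times T$ given by
\[
(I\otimes J)(\varphi)=I\bigl(s\mapsto J(\varphi(s,\cdot))\bigr).
\]
This is backward induction when the first experiment carries no information about the second. In terms of choices, the DM accepts a utility difference $\varphi$ exactly when there is $h\in\R^S$ such that she accepts $h$ at the first stage and accepts $\varphi(s,\cdot)-h(s)$ after each $s$. The product is associative, and $I^{\otimes N}$ denotes the product of $N$ copies of $I$.

A \emph{kernel} $\kappa:S\to\Delta(T)$ generates a new state by objective randomization. An act $f$ on $T$ then becomes the act $(\kappa f)(s)=\sum_t\kappa(s)(t)f(t)$ on $S$. The DM's preference over such acts has the valuation
\[
I_\kappa(\varphi)=I(\kappa\varphi),\qquad (\kappa\varphi)(s)=\E_{\kappa(s)}[\varphi].
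\]
We call $I_\kappa$ a \emph{garbling} of $I$. It describes the same DM on a subset of her acts. Relabeling and merging states are special cases.

\section{Rationality and Repetition}\label{sec:main}

\subsection{Canonical Classes}

For an integer $k\ge2$, the next two axioms extend constant-bound transitivity and its negative version to chains of $k$ comparisons. For $k=\infty$ they are required for all finite lengths.

\begin{axiom}[$k$-Step Bound]
For all $x,y\in X$ and acts $f_1,\dots,f_{k-1}$, if $x\succsim f_1\succsim\dots\succsim f_{k-1}\succsim y$, then $x\succsim y$.
\end{axiom}

\begin{axiom}[Negative $k$-Step Bound]
For all $x,y\in X$ and acts $f_1,\dots,f_{k-1}$, if $x\not\succsim f_1\not\succsim\dots\not\succsim f_{k-1}\not\succsim y$, then $x\not\succsim y$.
\end{axiom}

The first says that $k$ acceptable trades cannot lead from a constant act to a worse one. The second says that $k$ rejected trades cannot lead from a constant act to a weakly better one. We also use \emph{negative transitivity}, that is, transitivity of $\not\succsim$. The \emph{canonical classes} are defined by the first two columns of Table \ref{tab}. Each consists of preferences on all finite state spaces.

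\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\hline
Class & Axioms & Profile\\ \hline
$\All$ & none & $\{0,1\}^2$\\
$\Con_k$, $2\le k\le\infty$ & $k$-step bound & $\{0,1\}^2\cup\{(j,0):j\le k\}$\\
$\Dis_k$, $2\le k\le\infty$ & negative $k$-step bound & $\{0,1\}^2\cup\{(0,j):j\le k\}$\\
$\Bew$ & transitivity & $\{(k,l):l\le1\}$\\
$\Jus$ & negative transitivity & $\{(k,l):k\le1\}$\\
$\Half$ & completeness, $2$-step bound & $\{(k,l):k+l\le2\}$\\
$\SEU$ & completeness, transitivity & all pairs\\ \hline
\end{tabular}
\caption{The canonical classes}\label{tab}
\end{table}

All these axioms have a common form. For integers $k,l\ge0$, say that $I$ satisfies \emph{$(k,l)$-cancellation} if
\[
\sum_{i=1}^k\varphi_i\le\sum_{j=1}^l\psi_j\quad\Longrightarrow\quad\sum_{i=1}^kI(\varphi_i)\le\sum_{j=1}^lI(\psi_j),
\]
where empty sums are zero. The \emph{profile} $D(I)$ is the set of pairs $(k,l)$ for which this holds.

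\begin{proposition}\label{prop:profile}
The profile of every valuation is one of the sets in Table \ref{tab}. A valuation belongs to a canonical class if and only if its profile contains the set in that row. Each canonical class is closed under products, garblings, and limits.
\end{proposition}

Hence there is a smallest canonical class containing $I$, namely
\[
\type{I}=\{J:D(J)\supset D(I)\}.
\]
We call it the \emph{type} of $I$. The classes $\Bew$, $\Jus$, $\Con_2$, $\Dis_2$, and $\Half$ consist of the Bewley, justifiable, conjunctive, disjunctive, and half-mixture preferences. The inclusions are
\begin{gather*}
\SEU\subset\Bew\subset\Con_\infty\subset\dots\subset\Con_3\subset\Con_2\subset\All,\\
\SEU\subset\Jus\subset\Dis_\infty\subset\dots\subset\Dis_3\subset\Dis_2\subset\All,\\
\SEU\subset\Half=\Con_2\cap\Dis_2.
\end{gather*}
Section \ref{sec:ex} shows that all these classes are distinct.

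\subsection{What a Repeated Preference Can Do}

The profile records which cancellation conditions fail. It ignores the size of the failures and the acts at which they occur. Nevertheless, it alone determines the behavior that repetition can produce.

\begin{theorem}\label{thm:sim}
Let $I$ be a valuation on $S$. A valuation $J$ on $T$ is a limit of garblings of the valuations $I^{\otimes N}$, $N\ge1$, if and only if $J\in\type I$. Moreover, there is a constant $C$, depending only on $I$, such that the following statements hold for all $T$, all $J\in\type I$ on $T$, and all $\varepsilon\in(0,1/2]$.
\begin{enumerate}
\item[(i)] If $\varphi_1,\dots,\varphi_M\in[0,1]^T$ and $N\ge C\log(M/\varepsilon)$, then some kernel $\kappa:S^N\to\Delta(T)$ satisfies $|I^{\otimes N}(\kappa\varphi_i)-J(\varphi_i)|\le\varepsilon$ for all $i$.
\item[(ii)] If $N\ge C|T|\log(1/\varepsilon)$, then some garbling of $I^{\otimes N}$ is within distance $\varepsilon$ of $J$.
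\end{enumerate}
\end{theorem}

To see the idea, suppose that $I$ violates $(3,0)$-cancellation. Then there are three bets, each strictly acceptable, whose total payoff is never positive. When a strictly acceptable bet is repeated, the DM regards a positive total payoff as nearly sure. She therefore regards three events as nearly sure although their intersection is empty. An error-correcting code turns them into exponentially many nearly sure events $A_1,\dots,A_M$, no three of which meet.

Now let $J$ satisfy $(2,0)$-cancellation. By a separation argument, any two of the inequalities $\E_p[\varphi_i]\ge J(\varphi_i)$ have a common solution $p$. At a history $\omega$, let $\kappa(\omega)$ solve the inequalities with $\omega\in A_i$, of which there are at most two. Then $\kappa\varphi_i\ge J(\varphi_i)$ on a nearly sure event, which gives the required lower bound. The proof obtains the upper bounds at the same time from events that are nearly sure for the dual valuation.

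The horizon in (ii) is optimal up to a constant factor for every $I$ other than SEU.

\begin{theorem}\label{thm:lower}
There is an absolute constant $\varepsilon_0>0$ with the following property. Let $I\notin\SEU$ be a valuation on $n$ states, let $m\ge3$, and let $0<\varepsilon\le\varepsilon_0$. If every member of $\type I$ on $m$ states is within distance $\varepsilon$ of a garbling of $I^{\otimes N}$, then
\[
N\ge\frac{m\log(1/\varepsilon)}{10\log n}.
\]
\end{theorem}

\subsection{Classification}

A \emph{standard} is any family $\cA$ of generalized Bewley preferences, on varying state spaces, that is closed under garblings and limits. The first requirement is automatic for axioms of the usual form, which assert a logical combination of comparisons for all acts, constant acts, and mixing weights. Indeed, $f\mapsto\kappa f$ preserves mixtures and constant acts. The second requirement says that a violation persists when the preference is perturbed slightly.

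The preferences that meet $\cA$ at every horizon form the family
\[
\cA^\infty=\{I:I^{\otimes N}\in\cA\text{ for all }N\ge1\}.
\]

\begin{theorem}\label{thm:class}
For every standard $\cA$, the family $\cA^\infty$ is a union of at most three canonical classes. The nonempty standards that are closed under products are exactly the canonical classes.
\end{theorem}

Thus constant-bound transitivity and completeness are the two weakest nontrivial standards that are closed under products: every other one implies at least one of them. No such standard lies strictly between $\SEU$ and $\Half$, or strictly between $\Bew$ and $\Con_\infty$.

Objective randomization cannot be omitted from Theorem \ref{thm:sim}. Let $I$ be the Bewley valuation for a coin whose probability of heads lies in $[1/3,2/3]$. Santha and Vazirani (1986) showed that no deterministic function of repeated tosses approximates a fair coin in this model.

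\section{Discussion}\label{sec:disc}

\subsection{Two Examples}\label{sec:ex}

Consider the Hurwicz valuation $I_\beta(\varphi)=\beta\max\varphi+(1-\beta)\min\varphi$ on $n\ge3$ states.

\begin{proposition}\label{prop:hur}
The type of $I_\beta$ is $\Bew$ if $\beta=0$, $\Con_\infty$ if $0<\beta\le1/n$, $\Con_{\lfloor1/\beta\rfloor}$ if $1/n<\beta<1/2$, and $\Half$ if $\beta=1/2$. Replacing $\beta$ by $1-\beta$ replaces $\Bew$ by $\Jus$ and $\Con_k$ by $\Dis_k$.
\end{proposition}

The long-run possibilities thus change only when the smaller of the two weights crosses the reciprocal of an integer or reaches zero. The product $I_0\otimes I_1$ has both factors as garblings, so its type is $\All$. Every profile in Table \ref{tab} therefore occurs, and the canonical classes are distinct.

Theorem \ref{thm:sim} also has exact consequences for choice. A \emph{tournament} specifies a winner in every pair of distinct alternatives.

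\begin{proposition}\label{prop:tour}
Let $I\in\Half\setminus\SEU$. There is a constant $C'$ such that, for $n\ge2$ and $N\ge C'\log n$, every tournament on $n$ alternatives is the strict preference of $I^{\otimes N}$ over some $n$ acts.
\end{proposition}

So if a half-mixture DM avoids even one finite tournament at all horizons, she maximizes expected utility.

\subsection{Recursive Models without Independence}

A valuation also represents a complete and transitive preference, through $f\mapsto I(u(f))$. These are the invariant biseparable preferences of Ghirardato, Maccheroni, and Marinacci (2004), which include Choquet and $\alpha$-maxmin expected utility. Theorems \ref{thm:sim}--\ref{thm:class} concern valuations, so they apply to this reading as well. The classes $\Bew$ and $\Jus$ become maxmin and maxmax expected utility.

Under this reading we can go further. A \emph{certainty equivalent} is a continuous monotone function $I:\R^S\to\R$ with $I(c)=c$ for all constants $c$. Variational and smooth ambiguity preferences with utility range $\R$ are examples. We call $I$ \emph{translation invariant} if $I(\varphi+c)=I(\varphi)+c$. Products and garblings are defined as before. A \emph{change of scale} replaces $I$ by $\varphi\mapsto(I(a\varphi+c)-c)/a$, where $a>0$ and $c\in\R$. It describes the same preference with a different unit and origin of utility.

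A \emph{recursive model} is a nonempty family of certainty equivalents with two properties. It is closed under products, garblings, and changes of scale. It also contains every certainty equivalent that its members approximate arbitrarily well on every finite set.

For $a\in\R^r$, \emph{$a$-weighted cancellation} is the condition
\[
\sum_{i=1}^ra_i\varphi_i\le0\quad\Longrightarrow\quad\sum_{i=1}^ra_iI(\varphi_i)\le0.
\]
For valuations it is $(k,l)$-cancellation, where $k$ and $l$ count the positive and negative weights.

\begin{theorem}\label{thm:gen}
(i) Every recursive model other than $\SEU$ contains $\Bew$, $\Jus$, or $\Half$.

(ii) A family of translation invariant certainty equivalents is a recursive model if and only if it consists of all those that satisfy some set of weighted cancellation conditions.
\end{theorem}

The three classes in (i) are themselves recursive models, and none contains another. They are therefore exactly the minimal recursive models beyond SEU.

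A countable list is impossible at this level of generality. For each $q>1$, the translation invariant certainty equivalents with $I(q\varphi)=qI(\varphi)$ form a recursive model. These models are distinct. To see this, take $I(x,y)=y+g(x-y)$, where $g(0)=0$ and $g(z)=z\bigl(\frac12+\delta\sin(2\pi\log_q|z|)\bigr)$, with $\delta>0$ so small that $0\le g'\le1$. This $I$ satisfies the condition for $q$ and for no number in $(1,q)$.

\section{Literature}\label{sec:lit}

The closest paper is Nakamura and Yanagita (2025), which builds on Bewley (2002) and Lehrer and Teper (2011). Hara, Ok, and Riella (2019) characterized several weakenings of the ordering axioms under risk. These papers start from particular axioms and derive representations. Our results determine which axioms can occur.

For transitive preferences, the chain $\Con_k$ is due to Chandrasekher et al.\ (2022). Their $k$-ambiguity aversion corresponds to $(k,0)$-cancellation, and they showed that it holds exactly when any $k$ members of $\mathbb P$ intersect. Our Lemma \ref{lem:sep} is a separation argument of the kind used there and in Samet (1998). What we add is that the list is exhaustive and that every preference generates its whole type.

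Sarin and Wakker (1998) proposed that a DM should use one family of models throughout a decision tree, and showed that the multiple-priors family permits this. Our closure conditions follow that idea. For multiple priors, our product is the one used by Epstein and Schneider (2003), and it is a case of the marginal extension of Walley (1991). Comparing objects through garblings of many independent copies is familiar from the comparison of experiments (Mu et al., 2021).

Post (1941) classified the composition-closed classes of Boolean functions. His classes of nonconstant monotone functions, which are voting rules, have the same inclusion diagram as the canonical classes. Kozachinskiy and Podolskii (2020) study the depth needed to build the rules in his chains from threshold votes. These results concern two-valued rules. Theorem \ref{thm:class} shows that no further classes arise among real-valued valuations once objective randomization is available.

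The proof of Theorem \ref{thm:sim} combines two known ideas. One is the exponential bound for imprecise probabilities (de Cooman and Hermans, 2008), which we use without superadditivity. The other is the random construction of perfect hash families and list-decoding codes (Fredman and Koml\'os, 1984; Elias, 1988). Theorem \ref{thm:lower} uses a packing argument in the style of Bronshtein (1976). The proof of Theorem \ref{thm:gen} starts from the correspondence between operations and the relations they preserve (Geiger, 1968).

\section*{APPENDIX}
\renewcommand{\thesubsection}{A.\arabic{subsection}}
\setcounter{subsection}{0}

\subsection{Proof of Proposition \ref{prop:profile}}

Setting vectors equal to zero shows that $D(I)$ is closed downward. Monotonicity gives $\{0,1\}^2\subset D(I)$. Changing signs shows that $(k,l)\in D(I)$ if and only if $(l,k)\in D(I^*)$.

\emph{Step 1: the axioms.} Given $\varphi_1,\dots,\varphi_k$, we may multiply them by a common positive number and find acts $f_0,\dots,f_k$ with $f_0$ constant and $u(f_{i-1})-u(f_i)=\varphi_i$. If $\sum_i\varphi_i$ is constant, $f_k$ can be taken constant too. Hence the two step bounds say, respectively, that whenever $\sum_{i=1}^k\varphi_i$ equals a constant $c$,
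\begin{align}
I(\varphi_i)\ge0\text{ for all }i&\quad\Longrightarrow\quad c\ge0,\label{eq:pos}\\
I(\varphi_i)<0\text{ for all }i&\quad\Longrightarrow\quad c<0.\label{eq:neg}
\end{align}
Applying \eqref{eq:pos} to the vectors $\varphi_i-I(\varphi_i)$ shows that it is equivalent to $\sum_iI(\varphi_i)\le c$ for all tuples with constant sum $c$. By monotonicity, this is $(k,0)$-cancellation. Applying \eqref{eq:neg} to $\varphi_i-I(\varphi_i)-\delta$ and letting $\delta\downarrow0$ shows that it is equivalent to $\sum_iI(\varphi_i)\ge c$ for all such tuples. This is $(0,k)$-cancellation.

Transitivity says that $\{I\ge0\}$ is closed under addition, and negative transitivity says the same of $\{I<0\}$. The same substitutions show that these are superadditivity and subadditivity, that is, $(2,1)$- and $(1,2)$-cancellation. Completeness says that $I(\varphi)$ and $I(-\varphi)$ are never both negative. Adding constants to $\varphi$ shows that this is equivalent to $I(\varphi)+I(-\varphi)\ge0$, which is $(0,2)$-cancellation.

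\emph{Step 2: the profiles.} Suppose that $(2,0),(0,2)\in D(I)$. Then $I(-\varphi)=-I(\varphi)$. If $D(I)$ also contains a pair with $k+l=3$, then $\sum_{i=1}^3I(\varphi_i)\le0$ whenever $\sum_{i=1}^3\varphi_i=0$. Changing signs gives equality. So $I$ is additive and $D(I)$ contains all pairs. Otherwise $D(I)=\{k+l\le2\}$.

Suppose that $(0,2)\notin D(I)$, so that $D(I)\subset\{l\le1\}$. If $(2,1)\in D(I)$, superadditivity gives $D(I)=\{l\le1\}$. Otherwise $D(I)=\{0,1\}^2\cup\{(j,0):j\le k\}$ for some $1\le k\le\infty$. The case $(2,0)\notin D(I)$ is dual. Together with Step 1, this proves the first two claims.

\emph{Step 3: closure.} Cancellation passes to limits. It passes to garblings because $\varphi\mapsto\kappa\varphi$ is linear and monotone. For $I\otimes J$, apply the condition for $J$ at each first-stage state and then the condition for $I$. \qed

\subsection{Proof of Theorem \ref{thm:sim}}

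The definitions give $(I\otimes J)^*=I^*\otimes J^*$ and $I(1-\varphi)=1-I^*(\varphi)$. Homogeneity gives
\begin{equation}\label{eq:mult}
(I\otimes J)\bigl((s,t)\mapsto g(s)h(t)\bigr)=I(g)J(h)\qquad\text{for }g,h\ge0.
\end{equation}
A garbling of $I^{\otimes N}$ is also a garbling of $I^{\otimes N'}$ for $N'\ge N$, since a kernel can ignore the last coordinates.

We use two lemmas. The first describes what a valid cancellation condition provides, and the second what a violated one provides.

\begin{lem}\label{lem:sep}
Let $J$ be a valuation on $T$ and let $(k,l)\in D(J)$. For any $\varphi_1,\dots,\varphi_k$ and $\psi_1,\dots,\psi_l$ in $\R^T$, some $p\in\Delta(T)$ satisfies $\E_p[\varphi_i]\ge J(\varphi_i)$ for all $i$ and $\E_p[\psi_j]\le J(\psi_j)$ for all $j$.
\end{lem}

\begin{proof}
We may assume $k+l\ge1$ and, after subtracting constants, $J(\varphi_i)=J(\psi_j)=0$. If there is no such $p$, the minimax theorem gives $\delta>0$ and weights $a_i,b_j\ge0$ with total one such that $\sum_ia_i\varphi_i-\sum_jb_j\psi_j\le-\delta$. Then $\sum_ia_i(\varphi_i+\delta)\le\sum_jb_j(\psi_j-\delta)$. Cancellation yields $\delta\sum_ia_i\le-\delta\sum_jb_j$, a contradiction.
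\end{proof}

\begin{lem}\label{lem:code}
Let $I$ be a valuation on $S$ and let $(k,l)\notin D(I)$. There is a constant $C_0$ such that, for all $M\ge1$ and $\eta\in(0,1/2]$, there are $N\le C_0\log(M/\eta)$ and events $A_1,\dots,A_M,B_1,\dots,B_M\subset S^N$ with the following properties.
\begin{enumerate}
\item[(a)] $I^{\otimes N}(\one_{A_i})\ge1-\eta$ and $(I^*)^{\otimes N}(\one_{B_i})\ge1-\eta$ for all $i$.
\item[(b)] No $\omega\in S^N$ satisfies both $|\{i:\omega\in A_i\}|\ge k$ and $|\{i:\omega\in B_i\}|\ge l$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1: a cover by nearly null events.} Put $r=k+l$. Take vectors with $\sum_i\varphi_i\le\sum_j\psi_j$ and $\sum_iI(\varphi_i)-\sum_jI(\psi_j)=r\gamma>0$. Define
\[
\xi_i=\varphi_i-I(\varphi_i)+\gamma\quad(i\le k),\qquad\xi_{k+j}=I(\psi_j)-\psi_j+\gamma\quad(j\le l).
\]
Let $W_c=I^*$ for $c\le k$ and $W_c=I$ for $k<c\le r$. Then $\sum_c\xi_c\le0$ and $W_c(-\xi_c)=-\gamma$. After rescaling we may assume $|\xi_c|\le1$, and so $\gamma\le1$. Since $e^{-z}\le1-z+z^2$ for $|z|\le1$,
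\[
W_c(e^{-\gamma\xi_c/2})\le1+\frac{\gamma^2}4+\frac\gamma2W_c(-\xi_c)=1-\frac{\gamma^2}4.
\]
With the convention $0^0=1$, set
\[
\rho=\frac{k!}{k^k}\cdot\frac{l!}{l^l},\qquad\tau=\frac{\rho}{2r},\qquad b=\Bigl\lceil\frac8{\tau\gamma^2}\Bigr\rceil.
\]
Let $F_c=\{(s_1,\dots,s_b)\in S^b:\sum_t\xi_c(s_t)\le0\}$. These $r$ events cover $S^b$, because $\sum_c\xi_c\le0$. Since $\one_{F_c}\le\prod_te^{-\gamma\xi_c(s_t)/2}$, equation \eqref{eq:mult} gives $W_c^{\otimes b}(\one_{F_c})\le e^{-b\gamma^2/4}\le e^{-2/\tau}$. Consequently,
\begin{equation}\label{eq:block}
W_c^{\otimes b}\bigl(e^{(2/\tau)\one_{F_c}}\bigr)=1+(e^{2/\tau}-1)W_c^{\otimes b}(\one_{F_c})\le2.
\end{equation}

\emph{Step 2: a code.} Let $L=\lceil2r\rho^{-2}\log(M/\eta)\rceil$. Draw $M$ \emph{lower words} from $\{1,\dots,k\}^L$ and $M$ \emph{upper words} from $\{k+1,\dots,r\}^L$, uniformly and independently. Omit the lower words if $k=0$ and the upper words if $l=0$. A \emph{team} consists of $k$ lower words with distinct indices and $l$ upper words with distinct indices. A position is \emph{good} for a team if all $r$ letters appear there.

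For a fixed team, the positions are good independently, each with probability $\rho$. By Hoeffding's (1963) inequality, the probability of fewer than $\rho L/2$ good positions is at most $e^{-\rho^2L/2}\le(\eta/M)^r$. There are at most $M^r$ teams. We can therefore fix the words so that every team has at least $\rho L/2=r\tau L$ good positions.

\emph{Step 3: the events.} Let $N=bL$, which is at most $C_0\log(M/\eta)$ for a constant $C_0$ depending only on $k$, $l$, and $\gamma$. Write $\omega=(\omega^1,\dots,\omega^L)$ with $\omega^t\in S^b$. For a word $w$, put
\[
Z_w(\omega)=|\{t:\omega^t\in F_{w_t}\}|.
\]
Let $A_i$ be the event $\{Z_w<\tau L\}$ for the $i$th lower word, and let $B_i$ be this event for the $i$th upper word. If the words were omitted, take the whole space instead.

For any team and any $\omega$, each good position contributes to $Z_w(\omega)$ for some member $w$, because the $F_c$ cover $S^b$. Some member therefore has $Z_w(\omega)\ge\tau L$. This proves (b).

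Let $W=I^*$ for a lower word and $W=I$ for an upper word. By \eqref{eq:mult} and \eqref{eq:block},
\[
W^{\otimes N}(\one_{\{Z_w\ge\tau L\}})\le e^{-2L}\,W^{\otimes N}(e^{(2/\tau)Z_w})\le e^{-2L}2^L\le e^{-L}\le\eta.
\]
Passing to complements and duals gives (a).
\end{proof}

\emph{Proof of (i).} If $I\in\SEU$, then $J=\E_p$ for some $p$, and the constant kernel $p$ works. Otherwise let $(k_h,l_h)$, $h=1,\dots,H$, be the minimal pairs outside $D(I)$. Table \ref{tab} shows that $H\le4$. Apply Lemma \ref{lem:code} to each of them with $\eta=\varepsilon/4$, obtaining horizons $N_h$ and events $A_i^h,B_i^h$. Put
\[
N=\sum_hN_h,\qquad A_i=A_i^1\times\dots\times A_i^H,\qquad B_i=B_i^1\times\dots\times B_i^H.
\]
Then $N\le C\log(M/\varepsilon)$ with $C$ depending only on $I$, and it suffices to treat this $N$. By \eqref{eq:mult}, both $I^{\otimes N}(\one_{A_i})$ and $(I^*)^{\otimes N}(\one_{B_i})$ are at least $(1-\varepsilon/4)^4\ge1-\varepsilon$.

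Fix $\omega\in S^N$. By (b), the pair $(|\{i:\omega\in A_i\}|,|\{i:\omega\in B_i\}|)$ is not coordinatewise at least any $(k_h,l_h)$. So it belongs to $D(I)$, and hence to $D(J)$. Lemma \ref{lem:sep} gives $\kappa(\omega)\in\Delta(T)$ such that
\[
\E_{\kappa(\omega)}[\varphi_i]\ge J(\varphi_i)\ \text{ if }\omega\in A_i,\qquad\E_{\kappa(\omega)}[\varphi_i]\le J(\varphi_i)\ \text{ if }\omega\in B_i.
\]
As $0\le\varphi_i\le1$, it follows that
\[
J(\varphi_i)-1+\one_{A_i}\le\kappa\varphi_i\le J(\varphi_i)+1-\one_{B_i}.
\]
Applying $I^{\otimes N}$ proves (i).

\emph{Proof of (ii).} Let $q=\lceil2/\varepsilon\rceil$. Apply (i), with accuracy $\varepsilon/2$, to the grid $\{0,1/q,\dots,1\}^T$, which has at most $(3/\varepsilon)^{|T|}$ points. Every vector in $[0,1]^T$ is within $\varepsilon/4$ of the grid, and both valuations are $1$-Lipschitz. This proves (ii) after enlarging $C$.

Finally, (ii) gives the if part of the first claim. The only-if part follows from the closure properties in Proposition \ref{prop:profile}. \qed

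\subsection{Proof of Theorem \ref{thm:lower}}

Assume $\varepsilon<1/550$, and let $h=\lfloor(m-1)/2\rfloor\ge m/4$. Choose distinct states $t_0,a_1,\dots,a_h,b_1,\dots,b_h$ in an $m$-element set $T$. For $x,y\in[1/2,1]^h$, define $p_x\in\Delta(T)$ and $\varphi_y\in[0,1]^T$ by
\begin{align*}
p_x(t_0)&=\frac1h\sum_j(1-x_j)^2,&p_x(a_j)&=\frac{2x_j(1-x_j)}h,&p_x(b_j)&=\frac{x_j^2}h,\\
\varphi_y(t_0)&=1,&\varphi_y(a_j)&=1-y_j,&\varphi_y(b_j)&=2-2y_j,
\end{align*}
with value zero at any remaining state. In the Euclidean norm,
\[
\E_{p_x}[\varphi_y]=1+\frac{\|x-y\|^2-\|y\|^2}h.
\]

Let $Y\subset[1/2,1]^h$ be a maximal set whose points have mutual distances at least $\sqrt{8\varepsilon h}$. The balls of this radius around $Y$ cover the cube, and each has volume at most $(16\pi e\varepsilon)^{h/2}$. Hence
\[
|Y|\ge(64\pi e\varepsilon)^{-h/2}\ge(550\varepsilon)^{-m/8}.
\]

For $Z\subset Y$, let $J_Z$ be the minimum of $\E_p$ over $\{p_x:x\in Z\}$ and the point mass at $t_0$. Let $y\in Z\setminus Z'$. Since $\|y\|^2/h\ge1/4\ge8\varepsilon$,
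\[
J_Z(\varphi_y)=1-\frac{\|y\|^2}h,\qquad J_{Z'}(\varphi_y)\ge J_Z(\varphi_y)+8\varepsilon,\qquad J_Z^*(\varphi_y)=J_{Z'}^*(\varphi_y)=1.
\]
Duality preserves $d$. So each of the families $\{J_Z\}\subset\Bew$, $\{J_Z^*\}\subset\Jus$, and $\{(J_Z+J_Z^*)/2\}\subset\Half$ has $2^{|Y|}$ members at mutual distances at least $4\varepsilon$. As $I\notin\SEU$, its type contains one of these families.

Partition $\Delta(T)$ into at most $(2m/\varepsilon)^m$ cells of $\ell_1$-diameter at most $\varepsilon$. If two kernels take values in the same cell at every history, the corresponding garblings are within distance $\varepsilon$. They cannot be $\varepsilon$-approximations of two different members of the family. Therefore $2^{|Y|}\le(2m/\varepsilon)^{mn^N}$.

Put $\Lambda=\log(1/\varepsilon)$. Since $m\log_2(2m/\varepsilon)\le3m^2\Lambda\le(4\Lambda)^m$, we obtain
\[
N\log n\ge m\Bigl(\frac{\Lambda-\log550}8-\log(4\Lambda)\Bigr).
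\]
The right side is at least $m\Lambda/10$ once $\Lambda$ exceeds an absolute constant. \qed

\subsection{Proof of Theorem \ref{thm:class}}

Let $I\in\cA^\infty$. Theorem \ref{thm:sim} gives $\type I\subset\cA$. Since $\type I$ is closed under products, $\type I\subset\cA^\infty$. So $\cA^\infty$ is the union of the types of its members. The canonical classes are covered by the three chains displayed after Proposition \ref{prop:profile}, and every nonempty subset of one of these chains has a largest element. At most three types are therefore needed.

Suppose that $\cA$ is nonempty and closed under products. Then $\cA=\cA^\infty=\type{I_1}\cup\type{I_2}\cup\type{I_3}$ for some $I_1,I_2,I_3\in\cA$. The valuation $I=I_1\otimes I_2\otimes I_3$ belongs to $\cA$, so $\type I\subset\cA$. Each $I_j$ is a garbling of $I$, so $\type{I_j}\subset\type I$. Hence $\cA=\type I$. The converse is part of Proposition \ref{prop:profile}. \qed

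\subsection{Proof of Proposition \ref{prop:hur}}

Let $k\ge2$ and $r=\min\{k,n\}$. We claim that $(k,0)\in D(I_\beta)$ if and only if $r\beta\le1$.

Suppose that $r\beta\le1$ and $\sum_{i=1}^k\varphi_i\le0$. Let $p$ be uniform on a set of $r$ states that contains a maximizer of each $\varphi_i$. Then
\[
\E_p[\varphi_i]\ge\tfrac1r\max\varphi_i+(1-\tfrac1r)\min\varphi_i\ge I_\beta(\varphi_i),
\]
so $\sum_iI_\beta(\varphi_i)\le0$. Conversely, partition the states into $r$ nonempty events $E_i$. The vectors $\one_{E_i}-1/r$ sum to zero, and their values sum to $r\beta-1$. This proves the claim.

As $I_\beta^*=I_{1-\beta}$, we have $(0,2)\in D(I_\beta)$ if and only if $\beta\ge1/2$. The valuation $I_0$ is superadditive. For $\beta>0$ superadditivity fails, because an event with one or two states has value $\beta$. These facts determine the profile for $\beta\le1/2$, and duality gives the rest. \qed

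\subsection{Proof of Proposition \ref{prop:tour}}

Every tournament is the strict majority relation of a finite profile of linear orders (McGarvey, 1953). By doubling the profile and adding one voter, we may take the set $T$ of voters to have odd size. Let $v_i(t)\in\{1/n,2/n,\dots,1\}$, $i=1,\dots,n$, represent the order of voter $t$. The median $J$ on $\R^T$ belongs to $\Half=\type I$. If $i$ beats $j$, then $J(v_i-v_j)\ge1/n$ and $J(v_j-v_i)\le-1/n$.

Apply Theorem \ref{thm:sim}(i) to the vectors $(1+v_i-v_j)/2$ with $\varepsilon=1/(4n)$. Then $I^{\otimes N}(\kappa v_i-\kappa v_j)$ is within $1/(2n)$ of $J(v_i-v_j)$, so it has the same sign for $i\ne j$. Acts with utility vectors $\kappa v_i$ realize the tournament. \qed

\subsection{Proof of Theorem \ref{thm:gen}}

Let $\cA$ be a recursive model. Constant kernels show that $\SEU\subset\cA$. On each state space, let $\bar\cA$ be the closure of $\cA$ in the topology of pointwise convergence. Since $\min\varphi\le I(\varphi)\le\max\varphi$, it is compact. Its members are monotone and fix constants, and its continuous members belong to $\cA$. It is closed under changes of scale.

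Let $I\in\cA$ be defined on $S=\{1,\dots,n\}$, and let $J_1,\dots,J_n\in\bar\cA$ be defined on $T$. Then
\begin{equation}\label{eq:comp}
\bigl[\varphi\mapsto I(J_1(\varphi),\dots,J_n(\varphi))\bigr]\in\bar\cA.
\end{equation}
Indeed, if all $J_s$ are in $\cA$, this is the garbling of $I\otimes J_1\otimes\dots\otimes J_n$ under $(s,t_1,\dots,t_n)\mapsto t_s$. The general case follows from the continuity of $I$. Taking $I\in\SEU$ shows that $\bar\cA$ is convex.

\begin{lem}\label{lem:local}
Let $J\notin\cA$ be a translation invariant certainty equivalent. There are nonzero weights $a_1,\dots,a_r$ such that $J$ violates $a$-weighted cancellation and the following statements hold.
\begin{enumerate}
\item[(a)] For every $I\in\cA$ and every index $i_0$, there are $I_1,\dots,I_r\in\bar\cA$ on the same state space, with $I_{i_0}=I$, such that $\sum_ia_iz_i<0$ implies $\sum_ia_iI_i(z_i)\le0$.
\item[(b)] Every translation invariant member of $\cA$ satisfies $a$-weighted cancellation.
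\end{enumerate}
\end{lem}

\begin{proof}
Say that $I$ on $S$ \emph{preserves} $Q\subset\R^M$ if $(I(z_1),\dots,I(z_M))\in Q$ whenever $(z_1(s),\dots,z_M(s))\in Q$ for all $s\in S$. Call $Q$ \emph{invariant} if every member of $\cA$ preserves it.

Let $T$ be the state space of $J$. As $J\notin\cA$, there are $\varphi_1,\dots,\varphi_M\in\R^T$ such that $(J(\varphi_i))_i$ lies outside the compact convex set
\[
R=\{(K(\varphi_1),\dots,K(\varphi_M)):K\in\bar\cA\text{ on }T\}.
\]
By \eqref{eq:comp}, $R$ is invariant. It contains $(\varphi_i(t))_i$ for each $t\in T$, so $J$ does not preserve it.

Call a half-space $\{z:a\cdot(z-x)\le0\}$ \emph{admissible} if it contains an invariant set $Q$ with the following property: whenever $a\cdot z<0$, we have $x+z/\lambda\in Q$ for all large $\lambda$. We claim that $R$ is an intersection of admissible half-spaces.

For a set $U$ of coordinates, let $R_U$ consist of the points of $\R^M$ that agree on $U$ with some point of $R$. It is closed, convex, and invariant. Choose $U$ so that the coordinate projection maps the affine hull of $R$ bijectively onto $\R^U$. Then
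\[
R=R_U\cap\bigcap_{j\notin U}\operatorname{aff}R_{U\cup\{j\}}.
\]

The set $R_U$ has nonempty interior. A closed convex set with nonempty interior is the intersection of its supporting half-spaces at the points where the supporting hyperplane is unique (Rockafellar, 1970, Theorem 18.8). At such a point $x$, with outer normal $a$, the convex cone generated by $R_U-x$ has closure $\{a\cdot z\le0\}$. It therefore contains $\{a\cdot z<0\}$. So these half-spaces are admissible, with $Q=R_U$.

For $j\notin U$, the affine hull of $R_{U\cup\{j\}}$ is a hyperplane $\{a\cdot(z-x)=0\}$ with $a_j=1$. Take $x$ in the relative interior of $R_{U\cup\{j\}}$, and let $e_j$ be the $j$th unit vector. The two sets $R_{U\cup\{j\}}\pm\R_+e_j$ are invariant by monotonicity. They show that both half-spaces bounded by the hyperplane are admissible. This proves the claim.

Thus $J$ fails to preserve some admissible half-space $\{a\cdot(z-x)\le0\}$. By translation invariance, it violates $a$-weighted cancellation.

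Fix $I\in\cA$ and $i_0$. For $\lambda>0$, the function $\varphi\mapsto x_{i_0}+I(\lambda(\varphi-x_{i_0}))/\lambda$ belongs to $\cA$ and so preserves $Q$. If $\sum_ia_iz_i<0$, then $(x_i+z_i(s)/\lambda)_i\in Q$ for all $s$ when $\lambda$ is large. Hence, for large $\lambda$,
\[
\sum_ia_i\bigl[I(z_i+c_{i,\lambda})-c_{i,\lambda}\bigr]\le0,\qquad\text{where }c_{i,\lambda}=\lambda(x_i-x_{i_0}).
\]
By compactness, the tuples of functions $(I(\cdot+c_{i,\lambda})-c_{i,\lambda})_i$ have a cluster point $(I_i)_i$ as $\lambda\to\infty$. It satisfies (a). If $I$ is translation invariant, then $I_i=I$ for all $i$, and a small constant perturbation removes the strictness of the premise. This gives (b). Finally, discard the indices with $a_i=0$.
\end{proof}

\emph{Proof of (ii).} The only-if part follows from Lemma \ref{lem:local}(b): every translation invariant $J$ outside the model violates a condition that holds throughout the model. For the if part, weighted cancellation holds for SEU. It passes to products, garblings, and limits as in the proof of Proposition \ref{prop:profile}, and so does translation invariance. Given translation invariance, it also passes to changes of scale.

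\emph{Proof of (i).} Suppose that $\cA$ contains none of $\Bew$, $\Jus$, and $\Half$. Apply Lemma \ref{lem:local} to a missing member of each class. By Table \ref{tab}, the first weight vector has at least two negative entries $a_1,a_2$. The second has at least two positive entries $b_1,b_2$. The third has at least three entries $c_1,c_2,c_3$. We drop all other entries by setting the corresponding vectors equal to zero.

\emph{Step 1: every translation invariant $I\in\cA$ is an expectation.} For $\lambda\ne0$, write $I^\lambda(\varphi)=\lambda I(\varphi/\lambda)$, so that $I^{-\lambda}(-\varphi)=-I^\lambda(\varphi)$. Lemma \ref{lem:local}(b) shows that, for $w\in\{a,b,c\}$ and $t>0$,
\begin{equation}\label{eq:scaled}
\sum_i\varphi_i=0\quad\Longrightarrow\quad\sum_iI^{tw_i}(\varphi_i)\le0.
\end{equation}
Put $\alpha=a_1/a_2>0$ and $\beta=b_1/b_2>0$. The cases $w=a$ and $w=b$ give, for all $t>0$,
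\[
I^{t\beta}\le I^{-t}\le I^{t\alpha}\qquad\text{and}\qquad I^{t/\beta}\le I^{-t}\le I^{t/\alpha}.
\]
Replacing $t$ by $t\alpha\beta$ in the second chain gives $I^{t\alpha}\le I^{t\beta}$. Hence $I^{-t}=I^{t\alpha}$. Evaluating at $-\varphi$ extends this to $I^{-\lambda}=I^{\lambda\alpha}$ for all $\lambda\ne0$.

If $\varphi_1+\varphi_2+\varphi_3=0$, then \eqref{eq:scaled} gives both $\sum_iI^{c_i}(\varphi_i)\le0$ and
\[
-\sum_iI^{c_i}(\varphi_i)=\sum_iI^{\alpha c_i}(-\varphi_i)\le0.
\]
Thus $I^{c_1}(\varphi)+I^{c_2}(\psi)=F(\varphi+\psi)$, where $F(z)=-I^{c_3}(-z)$. Setting one argument equal to zero shows that $I^{c_1}=I^{c_2}=F$. So $I$ is additive, and an additive certainty equivalent is an expectation.

\emph{Step 2: every $I\in\bar\cA$ satisfies $c_1I\le c_1\E_p$ for some $p$.} By compactness of the simplex, it suffices to treat $I\in\cA$. Apply Lemma \ref{lem:local}(a) to $c$ with $i_0=1$. For $v\in\R$, use the vectors $z_1$, $z_2+v$, and the constant $-c_2v/c_3$. We obtain
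\begin{equation}\label{eq:avg}
c_1z_1+c_2z_2<0\quad\Longrightarrow\quad c_1I(z_1)+c_2\bigl[I_2(z_2+v)-v\bigr]\le0.
\end{equation}
Define
\[
K_L(z)=\frac1L\int_0^L\bigl[I_2(z+v)-v\bigr]\,dv.
\]
The integrand is bounded by $\|z\|_\infty$ in absolute value, and it is Riemann integrable because $I_2$ is monotone. The Riemann sums lie in the closed convex set $\bar\cA$, so $K_L\in\bar\cA$. For a constant $e$,
\[
|K_L(z+e)-K_L(z)-e|\le2|e|\,\|z\|_\infty/L.
\]
A cluster point of $K_L$ as $L\to\infty$ is therefore translation invariant. Being monotone, it is continuous, and so it belongs to $\cA$. By Step 1 it equals some $\E_p$.

Averaging \eqref{eq:avg} now gives $c_1I(z_1)+c_2\E_p[z_2]\le0$ whenever $c_1z_1+c_2z_2<0$. Take $z_2=-(c_1z_1+\delta)/c_2$ and let $\delta\downarrow0$. This yields $c_1I\le c_1\E_p$.

\emph{Step 3: conclusion.} Let $w$ be whichever of $(a_1,a_2)$ and $(b_1,b_2)$ has the sign opposite to $c_1$. Let $I\in\cA$. Lemma \ref{lem:local}(a) gives $K\in\bar\cA$ such that $w_1I(z_1)+w_2K(z_2)\le0$ whenever $w_1z_1+w_2z_2<0$. By Step 2, $w_2K\ge w_2\E_q$ for some $q$. The substitution at the end of Step 2 then gives $w_1I\le w_1\E_q$. Therefore
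\[
c_1\E_q\le c_1I\le c_1\E_p.
\]
Two linear functionals that are ordered on a whole vector space coincide, so $I=\E_p$. Hence $\cA=\SEU$. \qed

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Anscombe, F. J., and R. J. Aumann (1963). A definition of subjective probability. \emph{Annals of Mathematical Statistics} 34, 199--205.

Bewley, T. F. (2002). Knightian decision theory. Part I. \emph{Decisions in Economics and Finance} 25, 79--110.

Bronshtein, E. M. (1976). $\varepsilon$-entropy of convex sets and functions. \emph{Siberian Mathematical Journal} 17, 393--398.

Chandrasekher, M., M. Frick, R. Iijima, and Y. Le Yaouanq (2022). Dual-self representations of ambiguity preferences. \emph{Econometrica} 90, 1029--1061.

de Cooman, G., and F. Hermans (2008). Imprecise probability trees: Bridging two theories of imprecise probability. \emph{Artificial Intelligence} 172, 1400--1427.

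Elias, P. (1988). Zero error capacity under list decoding. \emph{IEEE Transactions on Information Theory} 34, 1070--1074.

Epstein, L. G., and M. Schneider (2003). IID: Independently and indistinguishably distributed. \emph{Journal of Economic Theory} 113, 32--50.

Fredman, M. L., and J. Koml\'os (1984). On the size of separating systems and families of perfect hash functions. \emph{SIAM Journal on Algebraic and Discrete Methods} 5, 61--68.

Geiger, D. (1968). Closed systems of functions and predicates. \emph{Pacific Journal of Mathematics} 27, 95--100.

Ghirardato, P., F. Maccheroni, and M. Marinacci (2004). Differentiating ambiguity and ambiguity attitude. \emph{Journal of Economic Theory} 118, 133--173.

Hara, K., E. A. Ok, and G. Riella (2019). Coalitional expected multi-utility theory. \emph{Econometrica} 87, 933--980.

Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. \emph{Journal of the American Statistical Association} 58, 13--30.

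Kozachinskiy, A., and V. Podolskii (2020). Multiparty Karchmer--Wigderson games and threshold circuits. arXiv:2002.07444.

Lehrer, E., and R. Teper (2011). Justifiable preferences. \emph{Journal of Economic Theory} 146, 762--774.

McGarvey, D. C. (1953). A theorem on the construction of voting paradoxes. \emph{Econometrica} 21, 608--610.

Mu, X., L. Pomatto, P. Strack, and O. Tamuz (2021). From Blackwell dominance in large samples to R\'enyi divergences and back again. \emph{Econometrica} 89, 475--506.

Nakamura, K., and S. Yanagita (2025). Partially rational preferences under ambiguity. arXiv:2509.11660.

Post, E. L. (1941). \emph{The Two-Valued Iterative Systems of Mathematical Logic}. Princeton University Press.

Rockafellar, R. T. (1970). \emph{Convex Analysis}. Princeton University Press.

Samet, D. (1998). Common priors and separation of convex sets. \emph{Games and Economic Behavior} 24, 172--174.

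Santha, M., and U. V. Vazirani (1986). Generating quasi-random sequences from semi-random sources. \emph{Journal of Computer and System Sciences} 33, 75--87.

Sarin, R., and P. P. Wakker (1998). Dynamic choice and nonexpected utility. \emph{Journal of Risk and Uncertainty} 17, 87--119.

Walley, P. (1991). \emph{Statistical Reasoning with Imprecise Probabilities}. Chapman and Hall.

Xia, J. (2020). Decision making under uncertainty: A game of two selves. arXiv:2012.07509.

\endgroup
\end{document}
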